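\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Div}{\operatorname{div}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Topologically Stably Degenerate Singularities]{Newton polyhedra miss topological types\\ and spectra of singularities}
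\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an explicit isolated singularity in three variables which has neither the topological type nor the spectrum of a Newton non-degenerate singularity, however it is stabilised. Such examples exist in every corank at least three, and in no smaller corank. The obstruction is a parity condition on the equivariant signatures at the primitive $60$th roots of unity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a \emph{singularity} we mean a holomorphic germ $(\bC^N,0)\to(\bC,0)$ with an isolated critical point at $0$. A \emph{stabilisation} of it is obtained by adding squares of new variables (see Section \ref{sec:definitions} for the remaining definitions). Our main result is the following.

\begin{theorem}\label{thm:main}
The polynomial
\begin{equation}\label{eqn:f}
f=x^{15}y^{3}z^{3}(x-y)^{12}(x-z)^{14}(y-z)^{13}+x^{61}+y^{61}+z^{61}
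\end{equation}
has an isolated singularity at $0$. Let $\widetilde f$ be its stabilisation in $N\geq 3$ variables, and let $g$ be any Newton non-degenerate singularity in $N$ variables. Then:
\begin{enumerate}
\item the spectra of $\widetilde f$ and $g$ are different, even modulo $2$;
\item their real Seifert forms are not isomorphic;
\item the germs $(\bC^N,\widetilde f^{-1}(0))$ and $(\bC^N,g^{-1}(0))$ are not homeomorphic;
\item $\widetilde f$ and $g$ are not $\mu$-constant equivalent.
\end{enumerate}
\end{theorem}

In 1975 Arnol'd asked whether every singularity becomes Newton non-degenerate after a stabilisation and a change of coordinates (\cite[Problem 3]{Ar83}, \cite[Problems 1975-3, 1976-8]{Ar04}). A positive answer would have reduced the discrete invariants of all singularities to the combinatorics of polyhedra. Stevens \cite{Stevens} conjectured that the answer is negative, and McLean and Smith \cite{MS} recently proved this. Their obstruction is a continuous modulus, namely a very general abelian variety of dimension at least $16$. It leaves open whether every singularity at least has the discrete invariants of a non-degenerate one, and they close by asking whether their example can be made non-degenerate by a $\mu$-constant deformation. Theorem \ref{thm:main} shows, with a different example, that the answer to Arnol'd's question remains negative for $\mu$-constant classes, for topological types and even for spectra.

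We also determine in which coranks this happens.

\begin{theorem}\label{thm:corank}
\leavevmode
\begin{enumerate}
\item Every singularity of corank at most two has a stabilisation which is $\mu$-constant equivalent to a Newton non-degenerate polynomial.
\item For each $c\geq3$ there is a singularity of corank $c$ in $c$ variables whose stabilisations all satisfy conclusions (1)--(4) of Theorem \ref{thm:main}.
\end{enumerate}
\end{theorem}

The polynomial \eqref{eqn:f} belongs to a family $f_m$, in which the six exponents are replaced by a vector $m$ of positive integers with sum $d$, and $61$ by $d+1$. In this family the failure is typical.

\begin{theorem}\label{thm:generic}
There is a constant $K$ with the following property. Suppose that $d$ is prime, and that the only integer vectors $c$ with $\|c\|_\infty\leq K$ and $c\cdot m\equiv0 \pmod d$ are multiples of $(1,\dots,1)$. Then no stabilisation of $f_m$ has the spectrum of a Newton non-degenerate singularity. This applies to all but a proportion $O(1/d)$ of the vectors $m$ with sum $d$.
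\end{theorem}

Here is an outline of the proof of Theorem \ref{thm:main}. The spectrum of a non-degenerate singularity is a disjoint union of Galois orbits of sums of fractional parts, which we call Fermat blocks (Lemma \ref{lem:blocks}). If the primitive $60$th roots of unity are eigenvalues of the monodromy of multiplicity two, then the blocks responsible for them have denominator $60$ or $120$. In any such block a certain sum of eight members is an even integer (Lemma \ref{lem:parity}), whatever the number of variables. For $f$, the corresponding eigenspaces are cohomology groups of rank one local systems on $M_{0,5}$. We chose the exponents so that the intersection form is definite on each of them. This determines the eight numbers modulo $2$, and their sum is odd.

Lemma \ref{lem:blocks} is a consequence of the spectrum formula of Steenbrink \cite{St77}, Saito \cite{Sa88} and Varchenko--Khovanskii \cite{VK}. Its expansion in local $h$-polynomials follows Stapledon \cite{Stap} and Larson--Payne--Stapledon \cite{LPS2}. The shape $f=F+h$, with $F$ homogeneous, goes back to L\^e and Yomdin and is also used in \cite{MS}. The computation in Section \ref{sec:mhs} is of the kind carried out for arrangements in \cite{BS}. Theorem \ref{thm:corank}(1) extends Stevens' construction for irreducible curves \cite{Stevens}, using equations of splice type \cite{NW}; related toric re-embeddings of plane curves appear in \cite{FGM,CPS}.

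All varieties are complex, and $\{x\}\in[0,1)$ denotes the fractional part of $x$.

\section{Basic Definitions}\label{sec:definitions}

\begin{defn}
The \emph{Newton polyhedron} of a singularity $g=\sum a_vz^v$ is the convex hull of the sets $v+\bR^N_{\geq0}$ with $a_v\neq0$. Each compact face gives a \emph{face polynomial}, the sum of the terms of $g$ lying on it. We call $g$ \emph{Newton non-degenerate} if no face polynomial has a critical point in $(\bC^*)^N$, and \emph{convenient} if the polyhedron meets every coordinate axis \cite{Kou}.
\end{defn}

The \emph{corank} of $g$ is that of its Hessian at $0$. We use \emph{$\mu$-constant equivalence} for the equivalence relation generated by changes of coordinates and by deformations with constant Milnor number.

\begin{lemma}\label{lem:basic}
Among polynomials with a given support, the Newton non-degenerate ones contain a dense Zariski open set. If $g$ is a Newton non-degenerate singularity, then so is $g+w^2$, and a change of coordinates turns $g$ into a convenient Newton non-degenerate polynomial.
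\end{lemma}

\begin{proof}
By Euler's identity, the critical points of a face polynomial lie on its zero set. By Bertini's theorem there are none in the torus if the coefficient of one of its monomials is generic. This proves the first claim. The second holds because $\partial_w$ of a face polynomial involving $w^2$ does not vanish on the torus. For the third, finite determinacy lets us truncate $g$ at high order and add $\sum c_iz_i^M$ with $M\gg0$ and $c_i$ generic. Every face polynomial of the result is either one of $g$ or involves some $c_i$.
\end{proof}

Let $H$ be the reduced cohomology in degree $N-1$ of the Milnor fibre of $g$, with Steenbrink's mixed Hodge structure. Let $H_\lambda$ be the generalised $\lambda$-eigenspace of the monodromy.

\begin{defn}
The \emph{spectrum} $\Sp(g)$ is the multiset of rational numbers in $(0,N)$ in which $\alpha$ has multiplicity $\dim\Gr_F^{\lfloor N-\alpha\rfloor}H_\lambda$, where $\lambda=e^{-2\pi i\alpha}$.
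\end{defn}

We use three standard facts \cite{St89}. The spectrum is invariant under $\alpha\mapsto N-\alpha$. It is invariant under $\mu$-constant equivalence. Finally, $\Sp(g+w^\ell)$ consists of the numbers $\alpha+j/\ell$ with $\alpha\in\Sp(g)$ and $0<j<\ell$.

\begin{defn}
Let $\overline{\Sp}(g)$ be the multiset of classes $\alpha-N/2\in\bQ/2\bZ$, for $\alpha\in\Sp(g)$ with $2\alpha\notin\bZ$. Two singularities $g,g'$, in any numbers of variables, are \emph{signature equivalent} if $\overline{\Sp}(g')$ equals $\overline{\Sp}(g)$ or $\overline{\Sp}(g)+1$.
\end{defn}

Every singularity is signature equivalent to its stabilisations.

\begin{lemma}\label{lem:invariance}
Let $g,g'$ be singularities in $N\geq3$ variables. They are signature equivalent if their spectra agree modulo $2$, if their real Seifert forms are isomorphic, if their zero sets are ambiently homeomorphic, or if they are $\mu$-constant equivalent.
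\end{lemma}

\begin{proof}
The first and last cases are immediate. For $\lambda\neq1$ the intersection form induces a non-degenerate Hermitian form on $H_\lambda$. Up to a sign depending only on $N$, its signature is
\[
\sigma_\lambda=\sum_p(-1)^p\dim\Gr_F^pH_\lambda
\]
(see \cite{St77,Ne}). So the numbers $\dim H_\lambda$ and $\sigma_\lambda$ determine $\overline{\Sp}(g)$, and changing the sign of every $\sigma_\lambda$ adds $1$ to it. The real Seifert form determines the monodromy and the intersection form, which gives the second case.

In the third case the links of $g$ and $g'$ are homeomorphic as knots in $S^{2N-1}$, by \cite{Saeki}. The infinite cyclic cover of the knot complement recovers $H$, together with the monodromy up to inversion and the intersection form up to sign \cite{Mil}. Since $\sigma_{\bar\lambda}=(-1)^{N-1}\sigma_\lambda$, these ambiguities only change all the $\sigma_\lambda$ by a common sign.
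\end{proof}

\section{Construction of the Singularity}\label{sec:construction}

Fix positive integers $m=(m_{ij})_{1\leq i<j\leq4}$ with sum $d$. Put $(z_1,z_2,z_3,z_4)=(x,y,z,0)$ and
\[
F=\prod_{1\leq i<j\leq4}(z_i-z_j)^{m_{ij}},\qquad h=x^{d+1}+y^{d+1}+z^{d+1},\qquad f_m=F+h.
\]
The polynomial \eqref{eqn:f} is the case $(m_{12},m_{13},m_{14},m_{23},m_{24},m_{34})=(12,14,15,13,3,3)$, with $d=60$.

The six lines $z_i=z_j$ in $\bP^2$ have four triple points and three double points. Their complement $U$ is isomorphic to $M_{0,5}$, so $\chi(U)=2$. The seven multiple points have coordinates in $\{0,1\}$, so $h$ does not vanish at them. On each line $h$ restricts to $u^{d+1}+v^{d+1}$ or $2u^{d+1}+v^{d+1}$, which has simple zeros.

Let $\pi$ be the blow-up of $0\in\bC^3$, with exceptional divisor $E=\bP^2$.

\begin{lemma}\label{lem:local}
The polynomial $f_m$ has an isolated singularity at $0$. At a point $P\in E\setminus U$, no primitive $d$th root of unity is an eigenvalue of the local monodromy of $f_m\circ\pi$.
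\end{lemma}

\begin{proof}
In a standard chart with $E=\{t=0\}$ we have $f_m\circ\pi=t^d(F(u)+th(u))$, where $u=(u_1,u_2)$. A singular point of $\{F+th=0\}$ with $t\neq0$ would satisfy $h=F=0$. At such a point $u$ exactly one line passes, and $dh$ is non-zero along that line while $dF$ vanishes along it. So $f_m^{-1}(0)$ is reduced and smooth away from $0$.

Let $e$ be the multiplicity of $F$ at $P$, so that $0<e<d$. Suppose $h(P)\neq0$. Centre $u$ at $P$ and multiply $t$ by a unit. Then $f_m\circ\pi$ is a unit times $t^d(F_P(u)+t)$, with $F_P$ homogeneous of degree $e$. This polynomial has degree $e(d+1)$ for the weights $(e,1,1)$ on $(t,u_1,u_2)$.

If $h(P)=0$, then in suitable coordinates $f_m\circ\pi$ is a unit times $t^d(u_1^e+tu_2)$. This has degree $e(2d+1)$ for the weights $(e,d+1,de)$.

Units do not affect the monodromy. In both cases its order therefore divides an integer congruent to $e$ modulo $d$, and so is not a multiple of $d$.
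\end{proof}

\section{Spectra of Newton Non-degenerate Singularities}

\begin{defn}
Let $x=(x_1,\dots,x_r)\in(\bQ/\bZ)^r$ have order $n$, where $r\geq0$, and let $\kappa\in\bZ$. The \emph{Fermat block} $B(x,\kappa)$ is the multiset of the numbers
\[
\kappa+\sum_{i=1}^r\{ax_i\},\qquad a\in(\bZ/n)^*.
\]
We call $n$ its \emph{level}.
\end{defn}

These are the Hodge types of Jacobi sums, whence the name. Suppose that $\sum x_i$ has order $n_0$ in $\bQ/\bZ$. Then $n_0\mid n$, and the block has exactly $\varphi(n)/\varphi(n_0)$ members in each class of order $n_0$ in $\bQ/\bZ$, and no other members. Replacing $x$ by a multiple of the same order, we can make $\sum x_i$ equal to any chosen class of order $n_0$.

\begin{lemma}\label{lem:blocks}
The spectrum of a Newton non-degenerate singularity is a disjoint union of Fermat blocks.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic} we may take $g$ convenient. Let $\Gamma$ be the union of the compact faces of its polyhedron. Let $\rho$ be the function on $\bR^N_{\geq0}$ which is homogeneous of degree one and equals $1$ on $\Gamma$. The formula of \cite[(5.7)]{St77}, \cite{Sa88,VK}, with its terms collected by coordinate subspace, reads
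\begin{equation}\label{eqn:steenbrink}
\sum_{\alpha\in\Sp(g)}t^\alpha=\sum_{I\subset\{1,\dots,N\}}(-1)^{N-|I|}(1-t)^{|I|}\sum_{v\in\bN^I}t^{\rho(v)}.
\end{equation}

Choose a triangulation $\Sigma$ of the faces of $\Gamma$ with vertices at lattice points, and let $\Sigma_I$ be its part in $\bR^I$. For a simplex $\sigma\in\Sigma$ with vertices $v_1,\dots,v_r$ (possibly $r=0$), put
\[
X_\sigma=\Big\{x\in(\bQ/\bZ\setminus0)^r:\ \sum x_iv_i\in\bZ^N\Big\},\qquad b_\sigma(t)=\sum_{x\in X_\sigma}t^{\sum\{x_i\}}.
\]
Each $v\in\bN^I$ is uniquely a positive combination of the vertices of a simplex of $\Sigma_I$. Write that simplex as $\sigma\sqcup\tau$, where $\sigma$ consists of the vertices with non-integral coefficient. Summing geometric series gives
\[
(1-t)^{|I|}\sum_{v\in\bN^I}t^{\rho(v)}=\sum_{\sigma\in\Sigma_I}b_\sigma(t)\sum_{\tau\in\lk_{\Sigma_I}\sigma}t^{|\tau|}(1-t)^{|I|-|\sigma|-|\tau|}.
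\]
The inner sum is the $h$-polynomial $h(\lk_{\Sigma_I}\sigma;t)$. So \eqref{eqn:steenbrink} equals $\sum_\sigma b_\sigma(t)\ell_\sigma(t)$, where
\[
\ell_\sigma(t)=\sum_{I:\,\sigma\in\Sigma_I}(-1)^{N-|I|}h(\lk_{\Sigma_I}\sigma;t).
\]

Radial projection makes $\Sigma$ a geometric triangulation of a simplex, and $\ell_\sigma$ is its relative local $h$-polynomial at $\sigma$. By a theorem of Stanley and Athanasiadis, such polynomials have non-negative integer coefficients \cite[Section 2.1]{LPS1}. Finally, if $x\in X_\sigma$ has order $n$, then $ax\in X_\sigma$ for all $a\in(\bZ/n)^*$. Hence each $t^\kappa b_\sigma(t)$ is the generating function of a disjoint union of Fermat blocks.
\end{proof}

Now let $L$ be a product of distinct primes $\ell>3$ with $\ell\equiv3\pmod4$. Only the case $L=1$ is needed for Theorem \ref{thm:main}. The order of $3$ is $4$ modulo $40$, and is not divisible by $4$ modulo any such $\ell$. So its order $k$ modulo $40L$ is an odd multiple of $4$. Let
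\[
C_L=\{a\in(\bZ/120L)^*:\ a\text{ is a power of }3\text{ modulo }40L\}.
\]
This group has order $2k$, and it maps onto
\begin{equation}\label{eqn:C}
C_1=\{1,\,41,\,43,\,83,\,49,\,89,\,67,\,107\}
\end{equation}
with fibres of odd size $k/4$.

\begin{lemma}\label{lem:parity}
For every $x\in\frac1{120L}\bZ$, the sum $\sum_{a\in C_L}\{ax\}$ is an even integer.
\end{lemma}

\begin{proof}
Write $x=y+\epsilon/3$ with $40Ly\in\bZ$ and $\epsilon\in\{0,1,2\}$. For each $0\leq j<k$ there are two elements of $C_L$ congruent to $3^j$ modulo $40L$, one in each non-zero class modulo $3$.

If $\epsilon=0$, the sum is $2\sum_j\{3^jy\}$. Since $80L$ divides $3^k-1$, the number $\sum_j3^jy=(3^k-1)y/2$ is an integer. Hence so is $\sum_j\{3^jy\}$.

If $\epsilon\neq0$, the two elements over $3^j$ contribute
\[
\{3^jy+\tfrac13\}+\{3^jy+\tfrac23\}=\{3^{j+1}y\}-\{3^jy\}+1.
\]
The sum over $j$ telescopes to $k$, which is even.
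\end{proof}

\begin{corollary}\label{cor:obstruction}
Let $g$ be a Newton non-degenerate singularity and let $\beta\in\bQ/\bZ$ have order $60L$. Suppose that exactly two spectral numbers of $g$, counted with multiplicity, lie in the class $\beta$. Then there are spectral numbers $\alpha_a\equiv a\beta\pmod\bZ$, for $a\in C_L$, whose sum is an even integer.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:blocks}, $\Sp(g)$ contains a block $B(x,\kappa)$ with $\sum x_i=\beta$. Its level $n$ is a multiple of $60L$ with $\varphi(n)\leq2\varphi(60L)$, so $n$ is $60L$ or $120L$. Put $\alpha_a=\kappa+\sum_i\{ax_i\}$ and apply Lemma \ref{lem:parity} to each $x_i$, noting that $|C_L|$ is even.
\end{proof}

\section{Mixed Hodge Structure Computations}\label{sec:mhs}

Let $s=(s_{ij})_{1\leq i<j\leq4}$ be real numbers with integer sum. For $k\leq4$, define $s_{k5}$ as the sum of the three $s_{ij}$ with $i,j\neq k$, and set $s_{ji}=s_{ij}$. We extend $m$ in the same way. When none of these ten numbers is an integer, define
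\[
e_i(s)=\sum_{j\neq i}\{s_{ij}\}-2\quad(1\leq i\leq5),\qquad \eta(s)=\frac12\sum_ie_i(s),\qquad q(s)=\sum_ie_i(s)^2.
\]
The $e_i(s)$ are integers, and they change sign with $s$.

\begin{lemma}\label{lem:hodge}
Let $a$ be prime to $d$ and put $s=am/d$. Exactly two spectral numbers of $f_m$ are congruent to $a/d$ modulo $\bZ$. The number of them lying in $(1,2)$ is $q(s)-\eta(s)^2$, and the square of their difference is
\begin{equation}\label{eqn:Delta}
\Delta(s):=4+\eta(s)^2-2q(s).
\end{equation}
\end{lemma}

\begin{proof}
Both the formulae and the quantities they compute are unchanged by $a\mapsto-a$, so we need not distinguish an eigenvalue from its conjugate.

Nearby cycles of mixed Hodge modules commute with proper direct images \cite{Sa90}. So the cohomology of the Milnor fibre of $f_m$ is $H^*(E,\Psi)$, where $\Psi$ is the restriction to $E$ of the nearby cycles of $f_m\circ\pi$. By Lemma \ref{lem:local}, the summand of $\Psi$ whose eigenvalues are primitive $d$th roots of unity has zero stalks off $U$. Along $U$ the function $f_m\circ\pi$ is $t^d$ times a unit which restricts to $F$. Hence $\Psi|_U$ is the direct image of the constant sheaf under the cyclic cover $M=\{F=1\}\to U$, with monodromy acting by deck transformations. For $\lambda$ a primitive $d$th root of unity, this identifies $H_\lambda$ with $H^2_c(M)_\lambda$, compatibly with Hodge filtrations.

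Let $S\to\bP^2$ be the blow-up of the four triple points. The boundary $D=S\setminus U$ consists of ten $(-1)$-curves $D_{ij}$, $1\leq i<j\leq5$. For $j\leq 4$ this is the strict transform of $z_i=z_j$, and $D_{k5}$ lies over the point where the three $z_i$ with $i\neq k$ agree. Two distinct curves meet, once and transversally, exactly when their index sets are disjoint. The form $F$ vanishes to order $m_{ij}$ along $D_{ij}$.

The eigensheaf of $M\to U$ indexed by $a$ has monodromy $e^{\pm2\pi is_{ij}}\neq1$ around each $D_{ij}$, since $0<m_{ij}<d$. Its cohomology therefore agrees with its compactly supported cohomology. As $U$ is affine, this is concentrated in degree $2$, and has dimension $\chi(U)=2$. By \cite[Section 3]{EV}, the $p$th Hodge graded piece in degree $j$ is
\[
H^{j-p}(S,\Omega^p_S(\log D)\otimes\cL^{-1}),\qquad\text{where } c_1(\cL)=\sum_{i<j}\{s_{ij}\}D_{ij}.
\]
Write $h_p$ for its dimension when $j=2$. Then $h_0=\chi(\cL^{-1})$ and, by Serre duality, $h_2=\chi(\cL(-D))$.

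Put $d_i=e_i+2$ and $w=\sum_{i<j}\{s_{ij}\}=\eta+5$. The intersection pattern gives $\cL\cdot D_{ij}=w-d_i-d_j$. Hence $\cL^2=w^2-\sum d_i^2$, while $K_S\cdot\cL=-w$. Riemann--Roch yields
\[
h_0=1+\tfrac12\Big(w^2-w-\sum d_i^2\Big)=1+\tfrac12(\eta^2+\eta-q).
\]
Replacing $s$ by $-s$ replaces $\cL^{-1}$ by $\cL(-D)$, so $h_2=1+\frac12(\eta^2-\eta-q)$. Therefore $h_1=2-h_0-h_2=q-\eta^2$.

The indices $p=0,1,2$ correspond to spectral numbers in $(2,3)$, $(1,2)$ and $(0,1)$. The squared difference of the two spectral numbers is thus $2(h_0+h_2)-(h_0-h_2)^2$, which is \eqref{eqn:Delta}.
\end{proof}

\begin{lemma}\label{lem:table}
Let $f$ be the polynomial \eqref{eqn:f} and let $a$ be prime to $60$. Both spectral numbers of $f$ in the class $a/60$ are congruent modulo $2$ to $\{a/60\}+\delta(a)$, where $\delta(a)=1$ if $a\equiv\pm13,\pm17,\pm19\pmod{60}$ and $\delta(a)=0$ otherwise.
\end{lemma}

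\begin{proof}
Apply Lemma \ref{lem:hodge}. The table lists $am_{ij}$ modulo $60$ for each $a$ up to sign, followed by $(e_1,\dots,e_5)$ and the number of spectral numbers in $(1,2)$.
\[
\begin{array}{r|rrrrrr|rrrr|c|c}
a\backslash ij&12&13&14&23&24&34&15&25&35&45&(e_1,\dots,e_5)&q-\eta^2\\ \hline
1&12&14&15&13&3&3&19&32&30&39&(-1,-1,-1,-1,0)&0\\
7&24&38&45&31&21&21&13&44&30&33&(0,0,0,0,0)&0\\
11&12&34&45&23&33&33&29&52&30&9&(0,0,0,0,0)&0\\
13&36&2&15&49&39&39&7&56&30&27&(-1,1,0,0,0)&2\\
17&24&58&15&41&51&51&23&4&30&3&(0,0,1,0,-1)&2\\
19&48&26&45&7&57&57&1&8&30&21&(0,0,0,1,-1)&2\\
23&36&22&45&59&9&9&17&16&30&57&(0,0,0,0,0)&0\\
29&48&46&15&17&27&27&11&28&30&51&(0,0,0,0,0)&0
\end{array}
\]
So either both numbers lie in $(1,2)$, or both lie in $(0,1)\cup(2,3)$.
\end{proof}

\section{Proof of the Main Theorem}

Choose $L$ as before Lemma \ref{lem:parity}, with no prime factor dividing the denominator of a spectral number of $f$. Put
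\[
f^{[L]}=f+\sum_{\ell\mid L}w_\ell^{\,\ell},
\]
where $\ell$ runs over primes. Then $f^{[1]}=f$, and the corank of $f^{[L]}$ can be any integer $c\geq3$. By Lemmas \ref{lem:invariance} and \ref{lem:local}, Theorems \ref{thm:main} and \ref{thm:corank}(2) follow from the next statement.

\begin{theorem}\label{thm:signature}
No Newton non-degenerate singularity is signature equivalent to $f^{[L]}$.
\end{theorem}

\begin{proof}
Suppose that $g$ is one. After adding a square if necessary, its number of variables has the same parity as that of $f^{[L]}$. Then there is an integer $n$ such that $\Sp(g)$ and $\Sp(f^{[L]})+n$ agree modulo $2$, outside $\frac12\bZ$.

Let $\beta=1/60+\sum_{\ell\mid L}1/\ell$ and $a\in C_L$. By the choice of $L$, the spectral numbers of $f^{[L]}$ in the class $a\beta$ are the numbers $\alpha+\sum_\ell\{a/\ell\}$, with $\alpha\in\Sp(f)$ in the class $a/60$. By Lemmas \ref{lem:hodge} and \ref{lem:table}, $g$ therefore has exactly two spectral numbers in the class $a\beta$, and both are congruent modulo $2$ to
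\begin{equation}\label{eqn:mod2}
n+\{a/60\}+\sum_{\ell\mid L}\{a/\ell\}+\delta(a).
\end{equation}
By Corollary \ref{cor:obstruction}, the sum of \eqref{eqn:mod2} over $C_L$ is even. By Lemma \ref{lem:parity}, and since $|C_L|$ is even, it follows that $\sum_{a\in C_L}\delta(a)$ is even.

However, the elements \eqref{eqn:C} reduce modulo $60$ to
\[
1,\ -19,\ -17,\ 23,\ -11,\ 29,\ 7,\ -13,
\]
and $\delta=1$ on exactly three of these. Hence $\sum_{a\in C_L}\delta(a)=3k/4$, which is odd.
\end{proof}

Recall that the Newton number $\nu(g)$ of a convenient $g$ satisfies $\mu(g)\geq\nu(g)$, with equality when $g$ is non-degenerate \cite{Kou}. For general $g$ it is defined as $\nu(g+\sum z_i^M)$ with $M\gg0$.

\begin{corollary}
Every stabilisation $g$ of $f$, in every coordinate system, satisfies $\mu(g)>\nu(g)$.
\end{corollary}

\begin{proof}
By finite determinacy we may take $g$ to be a convenient polynomial. If $\mu(g)=\nu(g)$, then a generic perturbation of its non-zero coefficients is a $\mu$-constant deformation to a non-degenerate singularity. This contradicts Theorem \ref{thm:main}(4).
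\end{proof}

The non-degeneracy conditions of Wall and of Mondal both imply $\mu=\nu$ (see \cite{Stevens}). So no stabilisation of $f$ satisfies either of them in any coordinates.

\section{Plane Curves}

We now prove Theorem \ref{thm:corank}(1). Begin with the blow-up $X$ of $(\bC^2,0)$ and the reduced total transform $B$ of the axes $z_1z_2=0$. We modify $(X,B)$ by moves of two kinds.
\begin{enumerate}
\item[(A)] Blow up a node of $B$, and replace $B$ by its reduced preimage.
\item[(B)] Add to $B$ a \emph{curvette}: a smooth curve germ meeting an exceptional curve transversally at a smooth point of $B$.
\end{enumerate}
The dual graph of $B$ remains a tree, which we weight by the self-intersections of the exceptional curves. Its leaves are exactly the non-compact components $Z_1,Z_2,\dots$. Let $z_i$ be an equation of the image of $Z_i$ in $\bC^2$. A \emph{branch} at an exceptional curve $E$ is a component of the tree with the vertex $E$ deleted.

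The next lemma is the monomial condition for rational singularities \cite{Ok}. We include its proof.

\begin{lemma}\label{lem:branch}
For each branch $T$ at $E$ there is an effective divisor $D_{E,T}$ supported on $T$, with $D_{E,T}\cdot E=1$ and $D_{E,T}\cdot E'=0$ for all other exceptional curves $E'$. It can be chosen to depend only on the weighted tree.
\end{lemma}

\begin{proof}
Use induction on the size of $T$. If $T$ is a single $Z_i$, take $Z_i$. Otherwise let $Y$ be the fundamental cycle of the compact part of $T$. By \cite{Artin} we have $p_a(Y)=0$ and $p_a(Y+E)\leq0$, since a smooth point is rational. As $p_a(Y+E)=Y\cdot E-1$ and $Y\cdot E\geq 1$, we get $Y\cdot E=1$. For each exceptional curve $E'$ in $T$, choose a branch $T'$ at $E'$ not containing $E$. Then put $D_{E,T}=Y+\sum_{E'}(-Y\cdot E')D_{E',T'}$.
\end{proof}

\begin{lemma}\label{lem:binomial}
For each exceptional curve $E$ there are distinct monomials $M,M'$ in the $z_i$, depending only on the weighted tree, with the following properties. For all but finitely many ratios $a:b$, the function $aM+bM'$ is a reduced equation of the image of a curvette on $E$. Moreover $M$ and $M'$ have multiplicity at $0$ at least that of this image.
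\end{lemma}

\begin{proof}
Let $D,D'$ be the divisors of Lemma \ref{lem:branch} for two different branches at $E$. Let $M=\prod z_i^{c_i}$, where $c_i$ is the coefficient of $Z_i$ in $D$, and define $M'$ similarly from $D'$. On $X$, the divisors $\Div M-D$ and $\Div M'-D'$ are exceptional and have the same intersection numbers with all exceptional curves. So they are equal to the same divisor $A$.

Since $D$ and $D'$ are disjoint, $M/M'$ is a morphism to $\bP^1$ near the exceptional set. It has degree one on $E$ and is constant on the other exceptional curves. Hence $\Div(aM+bM')=A+Z$ with $Z$ a curvette on $E$, for all but finitely many $a:b$. The last claim follows from $\Div M,\Div M'\geq A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corank}(1)]
By the splitting lemma it suffices to treat the equation of a reduced singular plane curve germ $C$. Take the axes transversal to all branches of $C$, and follow its minimal embedded resolution. Whenever a centre is a smooth point of $B$, first add a curvette through it, transversal to the strict transform of $C$. Every blow-up is then a move (A), and it separates the new curvette from $C$. At the end, add the branches of $C$ by moves (B). They are the curves $Z_i$ for $i$ in some set $I$, which contains the last index $n$.

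Now perform the same sequence of moves on weighted trees, but take each new curvette from Lemma \ref{lem:binomial}. This defines functions on $\bC^2$ recursively by
\[
c_kz_k=a_kM_k+b_kM_k'\qquad(3\leq k\leq n),
\]
where $c_n=1$ and $M_k,M_k'$ are fixed monomials in $z_1,\dots,z_{k-1}$. Given the earlier coefficients, we need only that $c_k\neq0$ and that $a_k:b_k$ avoids a finite set. So the admissible coefficient vectors are Zariski dense.

For an admissible vector, the curve defined by $f'=\prod_{i\in I}z_i$ has the same resolution graph as $C$. The two curves are equisingular, so their equations are $\mu$-constant equivalent: one deforms the Puiseux coefficients, and a unit factor.

Next regard $z_1,\dots,z_{n-1}$ and $u_3,\dots,u_{n-1}$ as independent variables, and put
\[
g=g_0+\sum_{k=3}^{n-1}u_kw_k,\qquad g_0=(a_nM_n+b_nM_n')\prod_{i\in I\setminus\{n\}}z_i,\qquad w_k=c_kz_k-a_kM_k-b_kM_k'.
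\]
Each monomial of $g$ has its own coefficient. By Lemma \ref{lem:basic}, some admissible vector makes $g$ Newton non-degenerate.

We claim that $g_0$ has no linear term. This is clear if $|I|\geq2$. Suppose that $C$ is irreducible. The multiplicity of the image of a curvette on $E$ is the order along $E$ of the maximal ideal. Each centre lies on the preceding exceptional curve, and the last centre lies on two exceptional curves. So this order is strictly greatest on the last exceptional curve. Thus on $\bC^2$ the function $z_n$ has larger multiplicity than every $z_i$ with $i<n$. By Lemma \ref{lem:binomial}, neither $M_n$ nor $M_n'$ is a single variable.

The functions $z_1,z_2,w_3,\dots,w_{n-1}$ are local coordinates on $\bC^{n-1}$, and $g_0=f'(z_1,z_2)+\sum w_kr_k$. By the claim, $r_k(0)=0$. Hence
\[
g=f'(z_1,z_2)+\sum_kw_k(u_k+r_k)
\]
is a stabilisation of $f'$ after a change of coordinates.
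\end{proof}

\begin{remark}
This is incompatible with the obstructions for plane curves claimed in the preprint \cite{GK}. A small example against those claims is $x^2y^3v^2+u(x+y-v)+x^8+y^8$, with its coefficients made generic. It is non-degenerate, and it stabilises a curve of odd multiplicity with three singular tangential components.
\end{remark}

\section{Generic Exponents}

It remains to prove Theorem \ref{thm:generic}. Put
\[
\Phi_1(y)=\{y\}-\tfrac12,\qquad \Phi_c(y)=\{y+\tfrac1c\}-\{y-\tfrac1c\}\quad(c=3,4).
\]
Away from its jumps $\Phi_1$ is odd, and $\Phi_3,\Phi_4$ are even. The following lemma is an analogue modulo $p$ of a theorem of Bell and Bober on bounded step functions \cite{BB}. For Gauss sums and the theorems of Siegel and P\'olya--Vinogradov, see \cite{Dav}.

\begin{lemma}\label{lem:short}
There is a constant $R$ such that the following holds for all large primes $p$ and all $c\in\{1,3,4\}$. Let $G:\bF_p^*\to[-2,2]$ be a constant plus an integer combination of the functions $a\mapsto\Phi_c(ab/p)$, $b\in\bF_p^*$. Then $G$ is a constant plus a sum of at most $R$ such functions, with signs.
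\end{lemma}

\begin{proof}
Write $G(a)=\gamma+\frac12\sum_{b\in\bF_p^*}n_b\Phi_c(ab/p)$, where the integers $n_b$ form a function of $b$ of the same parity as $\Phi_c$. For a character $\chi$ modulo $p$, put $\hat n(\chi)=\sum_b n_b\overline{\chi}(b)$. Let $\psi_1=1$, and let $\psi_3,\psi_4$ be the odd characters modulo $3$ and $4$. Then
\[
\Phi_1(y)=-\frac1\pi\sum_{k\geq1}\frac{\sin2\pi ky}{k},\qquad \Phi_c(y)=-\frac{\sqrt c}\pi\sum_{k\geq1}\frac{\psi_c(k)\cos2\pi ky}{k}\quad(c=3,4).
\]
Evaluating Gauss sums gives, for $\chi\neq1$,
\[
\Big|\sum_a\chi(a)G(a)\Big|=\frac{\sqrt{cp}}{2\pi}\,|\hat n(\chi)|\,|L(1,\chi\psi_c)|.
\]
(Both sides vanish if $\chi$ has the wrong parity.) By Parseval's identity,
\begin{equation}\label{eqn:parseval}
\sum_{\chi\neq1}|\hat n(\chi)|^2|L(1,\chi\psi_c)|^2\ll p.
\end{equation}

Siegel's bound $|L(1,\chi\psi_c)|\gg p^{-1/100}$ now gives $\sum_b|n_b-\bar n|^2\ll p^{1/50}$, where $\bar n$ is the mean of the $n_b$. If $c=1$ then $\bar n=0$. Otherwise subtract from every $n_b$ the integer nearest to $\bar n$, which only changes $\gamma$. So we may assume that $W:=\sum n_b^2\ll p^{1/50}$, and also that $W\geq1$. As the $n_b$ are integers, $|\hat n(\chi)|\leq\sum|n_b|\leq W$. It suffices to bound $W$.

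Let $J_\chi=\sum_{k\leq W^4}\mu(k)\chi\psi_c(k)/k$, where $\mu$ is now the M\"obius function. Then $|J_\chi|\leq1+4\log W$. For $\chi\neq1$, the P\'olya--Vinogradov inequality lets us truncate the series $L(1,\chi\psi_c)$ at $p^{3/4}$, with error $O(p^{-1/4}\log p)$. Hence
\[
L(1,\chi\psi_c)J_\chi=1+\sum_{W^4<k<p}\frac{\xi_k\chi(k)}k+O(p^{-1/5}).
\]
Here $\xi_k$ is independent of $\chi$ and is bounded by the number of divisors of $k$, so $\xi_k\ll k^{1/4}$. By orthogonality, the sum on the right has mean square $O(W^{-2})$ over $\chi$. Therefore $|L(1,\chi\psi_c)|\geq1/(2+8\log W)$ for all but $O(pW^{-2})$ non-trivial characters.

Use $|\hat n(\chi)|\leq W$ for these exceptions and for $\chi=1$, and use \eqref{eqn:parseval} for the rest. This gives
\[
(p-1)W=\sum_\chi|\hat n(\chi)|^2\ll W^2+p+p(1+\log W)^2.
\]
So $W\ll(1+\log W)^2$, and $W$ is bounded.
\end{proof}

Let $V=\{s\in\bR^6:\sum_{i<j\leq 4}s_{ij}=0\}$. The function $\Delta$ of \eqref{eqn:Delta} is defined on $V$ away from a locally finite union of hyperplanes.

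\begin{lemma}\label{lem:walls}
Let $G:V\to\bR$ be the sum of an affine function and a finite linear combination of integer parts of affine functions. Then $G^2$ is not equal to $\Delta$ almost everywhere.
\end{lemma}

\begin{proof}
Suppose that it is. There is a locally finite arrangement of affine hyperplanes on whose chambers $G$ is affine. As $\Delta$ takes finitely many values, $G$ is constant on each chamber. The form of $G$ shows that its jump across a given hyperplane is the same at all generic points of that hyperplane. Let $j_{1k}$ be the jump as $s_{1k}$ passes through $0$ from negative to positive.

On $\Pi=\{s_{12}=s_{13}=0\}$, consider the points with coordinates $(s_{14},s_{23},s_{24},s_{34})$ equal to
\[
P=\varepsilon(1,1,1,-3),\qquad Q=\varepsilon(-2,2,1,-1),
\]
where $\varepsilon>0$ is small. Move them slightly within $\Pi$, so that every hyperplane of the arrangement through either point contains $\Pi$. Near the origin of $V$, the integer $e_i(s)+2$ counts the indices $j$ with $s_{ij}<0$. The negative coordinates are $s_{34},s_{15},s_{25}$ at $P$, and $s_{14},s_{34},s_{25},s_{35}$ at $Q$. So $\Delta$ takes the following values in the four quadrants given by the signs of $(s_{12},s_{13})$.
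\[
\begin{array}{c|cccc}
&(+,+)&(-,+)&(+,-)&(-,-)\\ \hline
\text{near }P&0&1&1&0\\
\text{near }Q&1&4&0&1
\end{array}
\]

Take a hyperplane containing $\Pi$, other than $s_{12}=0$ and $s_{13}=0$. It meets the quadrant $(+,+)$ near $P$ or the quadrant $(+,-)$ near $Q$. Since $G$ vanishes there, the jump across it is zero. The first row of the table now gives $|j_{12}|=1$ and $j_{12}+j_{13}=0$.

The function $\Delta$ is invariant under permutations of the indices $2,3,4$. So the same argument gives $j_{12}+j_{14}=j_{13}+j_{14}=0$. The three equations force $j_{12}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Suppose that no $K$ works. We obtain a sequence of counterexamples $m$, with prime sums $p\to\infty$, in which any fixed vector that is not a multiple of $(1,\dots,1)$ is eventually not a relation modulo $p$. Adding a square if necessary, Lemma \ref{lem:blocks} shows that each $\Sp(f_m)$ is a union of Fermat blocks.

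By Lemma \ref{lem:hodge}, each class $a/p$ with $a\in\bF_p^*$ contains two spectral numbers. They come either from two blocks with levels in $\{p,2p\}$, or from one block of level $3p$, $4p$ or $6p$. Normalise each block $B(x,\kappa)$ so that $\sum x_i=1/p$, and write $x_i=b_i/p+\theta_i$ with $12\theta_i=0$. In the first case each block contributes the number $\kappa+\sum\{ab_i/p+\theta_i\}$, with $2\theta_i=0$. In the second case the two numbers are $\kappa+\sum\{ab_i/p\pm\theta_i\}$. Let $G(a)$ be the difference of the two numbers, so that
\[
G(a)^2=\Delta(am/p).
\]
We have the identities
\[
\{y+\tfrac12\}=\{2y\}-\{y\}+\tfrac12,\qquad \{y+\tfrac16\}-\{y-\tfrac16\}=\Phi_3(y)+\Phi_3(2y).
\]
They show that $G$ satisfies the hypothesis of Lemma \ref{lem:short}: take $c=1$ in the first case, $c=3$ for levels $3p$ and $6p$, and $c=4$ for level $4p$. After passing to a subsequence,
\[
G(a)=\gamma_p+\sum_{j=1}^r\epsilon_j\Phi_c(ab_j/p),
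\]
with $c$, $r$ and the signs $\epsilon_j$ fixed, with new frequencies $b_j\in\bF_p^*$, and with $\gamma_p$ tending to a limit $\gamma$.

Let $\bT=V/(V\cap\bZ^6)$. Let $A_p\subset\bT\times(\bR/\bZ)^r$ be the group of order $p$ generated by $(m/p,b_1/p,\dots,b_r/p)$. Pass to a further subsequence in which each character of the ambient torus is either eventually trivial or eventually non-trivial on $A_p$. The characters of the first kind form a subgroup $\Lambda$. It is saturated, because the primes $p$ tend to infinity. Its annihilator $T$ is therefore a connected torus. The groups $A_p$ eventually lie in $T$, and they equidistribute there by Weyl's criterion.

By hypothesis $\Lambda$ contains no non-trivial character of $\bT$, so $T\to\bT$ is surjective. It contains none of the coordinates $y_j$ of $(\bR/\bZ)^r$ either, since $b_j\neq0$. So both sides of
\begin{equation}\label{eqn:limit}
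\Big(\gamma+\sum_{j=1}^r\epsilon_j\Phi_c(y_j)\Big)^2=\Delta(s)
\end{equation}
are continuous off a closed null subset of $T$. By equidistribution, they agree off that subset.

Lift $V\to\bT$ to a continuous homomorphism $V\to T$, and translate the lift by an element of the kernel of $T\to\bT$. By Fubini's theorem we can choose this element so that \eqref{eqn:limit} holds for almost all $s\in V$. Each $y_j$ is now an affine function of $s$ modulo $\bZ$. This contradicts Lemma \ref{lem:walls}.

Finally, there are $\binom{d-1}5$ vectors $m$ with sum $d$. For $d>2K$, each of the boundedly many excluded congruences holds for at most $d^4$ of them. This gives the last assertion.
\end{proof}

\begin{remark}
The constant $K$ is ineffective, because of Siegel's theorem. All our obstructions use the Hodge numbers or signatures of the eigenspaces, and not just their dimensions. We do not know whether the characteristic polynomial of the monodromy of every singularity is that of a Newton non-degenerate one.
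\end{remark}

\begin{thebibliography}{LPS22b}

\bibitem[Arn83]{Ar83} V.~I. Arnol'd, \emph{Some open problems in the theory of singularities}, Proc. Sympos. Pure Math. 40, Part 1 (1983), 57--69.

\bibitem[Arn04]{Ar04} V.~I. Arnol'd, \emph{Arnold's problems}, Springer and PHASIS, 2004.

\bibitem[Art66]{Artin} M. Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. 88 (1966), 129--136.

\bibitem[BB09]{BB} J.~P. Bell and J.~W. Bober, \emph{Bounded step functions and factorial ratio sequences}, Int. J. Number Theory 5 (2009), 1419--1431.

\bibitem[BS10]{BS} N. Budur and M. Saito, \emph{Jumping coefficients and spectrum of a hyperplane arrangement}, Math. Ann. 347 (2010), 545--579.

\bibitem[CPS21]{CPS} M.~A. Cueto, P. Popescu-Pampu and D. Stepanov, \emph{Local tropicalizations of splice type surface singularities}, arXiv:2108.05912.

\bibitem[Dav00]{Dav} H. Davenport, \emph{Multiplicative number theory}, third edition, Springer, 2000.

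\bibitem[EV92]{EV} H. Esnault and E. Viehweg, \emph{Lectures on vanishing theorems}, Birkh\"auser, 1992.

\bibitem[FGM23]{FGM} A.~B. de Felipe, P.~D. Gonz\'alez P\'erez and H. Mourtada, \emph{Resolving singularities of curves with one toric morphism}, Math. Ann. 387 (2023).

\bibitem[GK14]{GK} A. Gourevitch and D. Kerner, \emph{Many singularities are not stably equivalent to Newton-non-degenerate singularities}, arXiv:1401.6781.

\bibitem[Kou76]{Kou} A.~G. Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. 32 (1976), 1--31.

\bibitem[LPS22a]{LPS1} M. Larson, S. Payne and A. Stapledon, \emph{Resolutions of local face modules, functoriality, and vanishing of local $h$-vectors}, arXiv:2209.03543.

\bibitem[LPS22b]{LPS2} M. Larson, S. Payne and A. Stapledon, \emph{The local motivic monodromy conjecture for simplicial nondegenerate singularities}, arXiv:2209.03553.

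\bibitem[Mil68]{Mil} J. Milnor, \emph{Infinite cyclic coverings}, Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem[MS26]{MS} M. McLean and I. Smith, \emph{Isolated hypersurface singularities may be stably degenerate}, arXiv:2607.03497.

\bibitem[N\'em95]{Ne} A. N\'emethi, \emph{The real Seifert form and the spectral pairs of isolated hypersurface singularities}, Compositio Math. 98 (1995), 23--41.

\bibitem[NW05]{NW} W.~D. Neumann and J. Wahl, \emph{Complex surface singularities with integral homology sphere links}, Geom. Topol. 9 (2005), 757--811.

\bibitem[Oku06]{Ok} T. Okuma, \emph{Universal abelian covers of certain surface singularities}, Math. Ann. 334 (2006), 753--773.

\bibitem[Sae89]{Saeki} O. Saeki, \emph{Topological types of complex isolated hypersurface singularities}, Kodai Math. J. 12 (1989), 23--29.

\bibitem[Sai88]{Sa88} M. Saito, \emph{Exponents and Newton polyhedra of isolated hypersurface singularities}, Math. Ann. 281 (1988), 411--417.

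\bibitem[Sai90]{Sa90} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990), 221--333.

\bibitem[Sta17]{Stap} A. Stapledon, \emph{Formulas for monodromy}, Res. Math. Sci. 4 (2017).

\bibitem[Ste77]{St77} J.~H.~M. Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology}, Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 525--563.

\bibitem[Ste89]{St89} J.~H.~M. Steenbrink, \emph{The spectrum of hypersurface singularities}, Ast\'erisque 179--180 (1989), 163--184.

\bibitem[Stv21]{Stevens} J. Stevens, \emph{Conjectures on stably Newton degenerate singularities}, Arnold Math. J. 7 (2021); arXiv:1406.0328.

\bibitem[VK85]{VK} A.~N. Varchenko and A.~G. Khovanskii, \emph{Asymptotic behavior of integrals over vanishing cycles and the Newton polyhedron}, Dokl. Akad. Nauk SSSR 283 (1985), 521--525.

\end{thebibliography}

\end{document}
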